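\documentclass{amsart}

\title[Stable splitting of 4-manifolds]{The obstruction to stably splitting a 4-manifold\\ along incompressible 3-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsthm,amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exm}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\Gamma}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\Pin}{\mathrm{Pin}}
\newcommand{\TOP}{\mathrm{TOP}}
\newcommand{\Lie}{\mathrm{Lie}}
\newcommand{\Ker}{\mathrm{Ker}}
\newcommand{\Img}{\mathrm{Im}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\bdry}{\partial}
\newcommand{\iso}{\cong}
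\newcommand{\longra}{\longrightarrow}
\newcommand{\gens}[1]{\langle #1 \rangle}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\wh}[1]{\widehat{#1}}
\newcommand{\wt}[1]{\widetilde{#1}}

\begin{document}

\begin{abstract}
Suppose that the fundamental group of a closed 4-manifold splits over fundamental groups of closed 3-manifolds.
Is the splitting induced by incompressible hypersurfaces, after connected sum with copies of $S^2\times S^2$?
We answer this for every finite graph of groups, for smooth and topological manifolds, orientable or not.
Beyond the homological condition of Khan and Smith there is exactly one obstruction.
It is an Arf invariant in a quotient of the first mod 2 homology of the 3-manifold, and it takes every value.
For two-sided hypersurfaces the answer depends only on homotopy types.
For one-sided hypersurfaces it does not.
\end{abstract}
\maketitle

\section{Introduction}

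Cutting a manifold along incompressible hypersurfaces decomposes its fundamental group.
We ask which decompositions of the group arise in this way.
In dimension four the question is best posed \textbf{stably}: a 4-manifold $X$ may be replaced by
\[
X(r) ~:=~ X \# r(S^2\times S^2).
\]

For free products this is the 4-dimensional analogue of Kneser's conjecture.
Hillman \cite{Hillman} proved it up to connected sum with complex projective planes.
Kreck, L\"uck and Teichner showed that it fails without stabilization \cite{KLT1} and holds stably \cite{KLT2}.
Khan and Smith \cite{KS} treated an oriented smooth $X$ whose group is an amalgam over the group of an oriented 3-manifold.
They found a homological condition that is necessary and sufficient if projective planes may be added, or if the universal cover $\wt X$ is not spin \cite[1.1, 1.3]{KS}.
If $\wt X$ is spin, their criterion is an equation in spin bordism whose unknowns are a classifying map, spin structures and a nulhomotopy \cite[1.4, 1.7]{KS}.

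We solve that equation, determine exactly how it differs from the homological condition, and decide whether its solvability is a homotopy invariant.
We also remove the restrictions on the splitting, on orientations and on the category.

\subsection{Bistable results}

Throughout, $X$ is a closed connected 4-manifold with fundamental group $G$ and orientation character $w$.
It is either smooth or topological, and submanifolds are correspondingly smooth or locally flat.

A \textbf{splitting} of $G$ is a model of $BG$ of the form
\[
K ~=~ \bigsqcup_v K_v \;\cup\; \bigsqcup_e D(L_e),
\]
together with a map $c: X\longra K$ that is an isomorphism on $\pi_1$.
Here the vertices $v$ and edges $e$ range over nonempty finite sets, $K_v=BG_v$ and $K_e=BG_e$, and $L_e$ is a real line bundle over $K_e$.
Its disc bundle $D(L_e)$ is attached by a map $S(L_e)\longra\bigsqcup K_v$ that is $\pi_1$-injective on each component.
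The edge $e$ is \textbf{two-sided} if $L_e$ is trivial, and \textbf{one-sided} otherwise.
A splitting with only two-sided edges is a finite graph of groups.
Put $\omega_e := w|G_e+w_1(L_e)$.
The Thom isomorphism gives a homomorphism
\[
\bdry_e ~:~ H_4(G;\Z^w)\longra H_4(D(L_e),S(L_e);\Z^w) ~\iso~ H_3(G_e;\Z^{\omega_e}),
\]
which for an amalgam is the Mayer--Vietoris boundary.

A \textbf{marked 3-manifold} for $e$ is a closed connected 3-manifold $N_e$ with a $\pi_1$-isomorphism $d_e: N_e\longra K_e$.
Given one for each edge, we say that $X$ \textbf{splits along} the $(N_e,d_e)$ if $c$ is homotopic to a map, transverse to all $K_e$, with two properties.
First, its restriction over $K_e$ is $(N_e,d_e)$, up to homeomorphism and homotopy.
Second, the preimage of the component of $K-\bigcup K_e$ containing $K_v$ is connected, and its fundamental group maps isomorphically to $G_v$.
Since the pieces of $K$ are aspherical, this says that the $N_e$ embed disjointly and incompressibly in $X$ and induce the given splitting.
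Transversality shows that it is necessary to have
\begin{equation}\label{eqn:hom}
w_1(N_e)=d_e^*\omega_e \qquad\text{and}\qquad d_{e*}[N_e] ~=~ \pm\,\bdry_e c_*[X] ~\in~ H_3(G_e;\Z^{\omega_e}).
\end{equation}

\begin{thm}[totally nonspin]\label{thm:nonspin}
Suppose that $\wt X$ is not spin.
Some $X(r)$ splits along the $(N_e,d_e)$ if and only if \eqref{eqn:hom} holds for every edge.
\end{thm}

\begin{cor}\label{cor:bistable}
For arbitrary $X$, some $X\#\C P_2\# r(S^2\times S^2)$ splits along the $(N_e,d_e)$ if and only if \eqref{eqn:hom} holds for every edge.
\end{cor}

\begin{proof}
Adding $\C P_2$ preserves $c_*[X]$ and makes the universal cover nonspin.
\end{proof}

For an amalgam, with oriented smooth manifolds, these statements give \cite[1.1, 1.3]{KS}.

\subsection{Stable results}

For a group $\G$ and $\omega\in H^1(\G;\Z/2)$, define
\[
A(\G,\omega) ~:=~ H_1(\G;\Z/2)/J, \qquad J:=\mathrm{span}\{\,[g] \mid g^2=1,\ \omega(g)\neq 0\,\}.
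\]
Thus $A(\G,\omega)=H_1(\G;\Z/2)$ if $\omega=0$ or if $\G$ is torsion-free.
Our main theorem covers all the manifolds that Theorem~\ref{thm:nonspin} leaves out.

\begin{thm}[spin universal cover]\label{thm:main}
Suppose that $\wt X$ is spin.
For each edge $e$ such that \eqref{eqn:hom} has a solution $(N_e,d_e)$, there is an invariant
\[
\kappa_e(X) ~\in~ A(G_e,\omega_e).
\]
It depends only on $X$ and the splitting, and not on the solution or on a smooth structure.
Some $X(r)$ splits along given $(N_e,d_e)$ if and only if, for every edge, \eqref{eqn:hom} holds and $\kappa_e(X)=0$.
\end{thm}

No spin structure or nulhomotopy has to be searched for, and the condition on $w_2$ implicit in \cite[1.7]{KS} follows from \eqref{eqn:hom}.
The coordinates of $\kappa_e$ are Arf invariants of surfaces; see the end of \S\ref{sec:proofs}.
The group $A$ cannot be made smaller.

\begin{thm}[realization]\label{thm:real}
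Let $N$ be a closed connected 3-manifold with fundamental group $\G$, and let $a\in A(\G,w_1N)$.
There is a closed smooth 4-manifold $X$ with $\wt X$ spin and $\pi_1X=G_-*_\G G_+$, where $G_\pm\neq\G$, such that $N$ satisfies \eqref{eqn:hom} and $\kappa_e(X)=a$.
If $N$ is orientable, then $X$ can be chosen spin.
The same holds with the HNN extension $\G\times\Z$ in place of the amalgam.
\end{thm}

\begin{cor}
Condition \eqref{eqn:hom} suffices for stable splitting along $N$, for all $X$ and all one-edge splittings, if and only if $A(\pi_1N,w_1N)=0$.
For orientable $N$, this holds if and only if $N$ is a $\Z/2$-homology sphere.
\end{cor}

\begin{proof}
Combine Theorems~\ref{thm:nonspin}, \ref{thm:main} and \ref{thm:real}.
\end{proof}

\begin{exm}
Let $X$ be the fiber sum of an elliptic K3 surface with $S\times T^2$, for a closed oriented surface $S$ of genus at least two.
Then $X$ is spin and $\pi_1X=\pi_1S$.
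An essential simple closed curve $\gamma\subset S$ gives a splitting over $\Z$, and $S^1\times S^2$ satisfies \eqref{eqn:hom} since $H_3(\Z)=0$.
The spin structure on a fiber is invariant under the monodromy group $SL_2(\Z)$, so it has Arf invariant one.
Hence $\gamma\times T^2$ is nonzero in $\Omega_3^\Spin(S^1)=\Z/2$, while $S^1\times S^2$ is zero.
By Definition~\ref{defn:kappa}, $\kappa_e(X)\neq0$, so no $X(r)$ splits along $S^1\times S^2$.
\end{exm}

\subsection{Homotopy invariance}

Homotopy equivalent 4-manifolds need not be stably homeomorphic, even when they are smooth and oriented; see \cite{Teichner} and \cite{KNV}.
So the next result does not follow from stable classification.

\begin{thm}[two-sided]\label{thm:two}
Let $h: X'\longra X$ be a homotopy equivalence of closed 4-manifolds, and give $X'$ the splitting $c\circ h$.
If $e$ is two-sided and $\kappa_e(X)$ is defined, then $\kappa_e(X')=\kappa_e(X)$.
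\end{thm}

\begin{cor}
Whether a graph-of-groups decomposition of $\pi_1X$ is stably induced by given marked 3-manifolds $N_e$ depends only on the homotopy types of $X$ and of the $N_e$, with the markings carried along.
For smooth $X$, it is stably induced smoothly if and only if it is stably induced topologically.
\end{cor}

\begin{proof}
Condition \eqref{eqn:hom} and the existence of a spin structure on $\wt X$ are homotopy invariant.
Apply Theorems~\ref{thm:nonspin}, \ref{thm:main} and \ref{thm:two}.
\end{proof}

The hypothesis of two-sidedness cannot be dropped.

\begin{thm}[one-sided]\label{thm:one}
Let $Q$ be the quaternion group of order eight.
There are homotopy equivalent closed smooth 4-manifolds $X$ and $X'$, and a splitting of their fundamental group $Q*_{\Z/4}Q$ with a single one-sided edge, such that $X$ splits along $S^3/Q$ but no $X'(r)$ does, even topologically.
\end{thm}

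The reduction to bordism in \S\ref{sec:ambient} follows the ideas of \cite{KLT2} and \cite{KS} and uses Kreck's theorem \cite{Kreck}.
The new work lies in \S\ref{sec:three} and in the proofs of the last three theorems.
Comparing Kervaire classes with a bordism spectral sequence is an idea of Davis \cite{Davis}, developed in \cite{KNV}; Lemma~\ref{lem:normal} is a 3-dimensional counterpart of \cite[3.12]{Davis}.
The use of $Q$ was suggested by the example in \cite{CS2}.
Homotopy invariance for connected sums is studied in \cite{Khan}.
We give no bound on $r$, and we do not address uniqueness, which according to \cite{KS} is the subject of Smith's dissertation.

\section{Bordism and surgery over a 3-manifold group}\label{sec:three}

Fix a group $\G$ and a line bundle $\ell$ over $B\G$, and put $\omega:=w_1(\ell)$.
A \textbf{twisted spin structure} on a manifold $f: M\longra B\G$ is a spin structure, including an orientation, on $TM\oplus f^*\ell$.
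For a space $Y$ over $B\G$, write $\Omega_*(Y)$ for the resulting bordism groups.
In their Atiyah--Hirzebruch spectral sequence, the coefficient groups in degrees $0,1,2,3$ are $\Z^\omega,\Z/2,\Z/2,0$.
So there are natural maps
\[
H_1(Y;\Z/2)\xrightarrow{~\iota~}\Omega_3(Y)\xrightarrow{~\rho~}H_3(Y;\Z^\omega),
\qquad \Ker\,\rho/\Img\,\iota=E^\infty_{2,1}.
\]
On a loop, $\iota$ is the image of the nonzero element of $\Omega_3(S^1)\iso\Z/2$.
That element is a torus bundle whose fiber has the Lie framing.

In this section, $(N,d)$ denotes a closed connected 3-manifold with a $\pi_1$-isomorphism $d: N\longra B\G$ such that $w_1(N)=d^*\omega$.
It has twisted spin structures, because $w_2=w_1^2$ on every 3-manifold.
We identify $H_1(N;\Z/2)$ with $H_1(\G;\Z/2)$.

\begin{thm}\label{thm:three}
Let $z\in\Omega_3(B\G)$, and suppose that $\rho(z)=\pm d_*[N]$.
Then
\[
z ~=~ [N,t,d]+\iota(x)
\]
for some twisted spin structure $t$ and some $x\in H_1(\G;\Z/2)$.
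The class $\kappa(z)\in A(\G,\omega)$ of $x$ is independent of $N,d,t,x$.
It vanishes if and only if $z=[N,t',d]$ for some $t'$.
\end{thm}

The proof occupies this section.
Its two halves, one in bordism and one in surgery, use the same decomposition of $N$.

\subsection{Spheres and projective planes}

There is a finite disjoint union $\Sigma\subset N$ of two-sided spheres and projective planes that generates $\pi_2(N)$ as a $\Z\G$-module; see \cite{Epstein} and \cite[Theorem~7]{MY}.
(A one-sided projective plane is replaced by the boundary of its tubular neighborhood.)
The image of $H_1(\Sigma;\Z/2)$ lies in $J$.

The preimage $\wt\Sigma\subset\wt N$ is a union of spheres.
It cuts $\wt N$ into simply connected \textbf{pieces} $C$, arranged as the vertices of a tree.
Let $F_C\subset\G$ be the stabilizer of $C$.
The quotients $N_C:=C/F_C$ are the components of $N$ cut along $\Sigma$.
Form $\wh N$ from $\wt N$ by attaching a cone to each sphere of $\wt\Sigma$, and let $\Delta$ be the union of these cones.
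Write $\wh C\subset\wh N$ for the union of $C$ and the cones on $\bdry C$.
Finally, form $E$ from $\wh N$ by attaching a cone to each compact $\wh C$.
The group $\G$ acts on all these spaces.
In $\wh N$ the action is free, except that the cone points over projective planes are fixed by orientation-reversing involutions.

\begin{lem}\label{lem:E}
The space $\wh N$ is 2-connected, and $H_3(\wh N)$ is free abelian on the compact pieces.
The space $E$ is a classifying space for proper $\G$-actions.
\end{lem}

\begin{proof}
The space $\wh N$ is simply connected, and $H_k(\wh N)=H_k(\wt N,\wt\Sigma)$ for $k\geqslant2$.
This vanishes for $k=2$ by the choice of $\Sigma$, and it is as stated for $k=3$.
As $H_2(\wh N)=\bigoplus H_2(\wh C)$, each $\wh C$ is a 2-connected 3-manifold.
So it is a homotopy sphere if compact, and contractible otherwise.
Hence $E$ is a tree of contractible vertex and edge spaces, and is contractible.
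Its isotropy groups are finite.

Let $F\neq1$ be a finite subgroup.
It acts on the tree without inversions, so it fixes a nonempty subtree, and $E^F$ is a tree of spaces over this subtree.
Each edge contributes one point, and each compact vertex contributes a cone.
Suppose $F$ preserves a noncompact $\wh C$.
By Smith theory, each element of $F$ of prime order has a nonempty connected fixed set in $\wh C$.
This set is discrete, so it is one cone point, and the element is an orientation-reversing involution.
Thus $F\cap\Ker\,\omega=1$, so $F$ has order two and $\wh C^F$ is a point.
Therefore $E^F$ is contractible.
\end{proof}

\subsection{Bordism version}

Fix a fundamental class $[N]\in H_3(N;\Z^\omega)$.
Let $\mathcal S$ be the set of twisted spin structures inducing it, a torsor over $H^1(N;\Z/2)$.

\begin{lem}\label{lem:N}
The map $(t,x)\longmapsto[N,t]+\iota(x)$ is a bijection from $\mathcal S\times H_1(N;\Z/2)$ onto $\rho^{-1}[N]\subset\Omega_3(N)$.
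Moreover $E^\infty_{2,1}(N)=H_2(N;\Z/2)$.
\end{lem}

\begin{proof}
The only differential that could hit $E_{1,2}(N)$ starts at $E^2_{3,1}=\Z/2$.
That group is generated by the permanent cycle $[N\times S^1_\Lie]$, so $\iota$ is injective.

Let $U$ be a tubular neighborhood of a circle $\gamma\subset N$.
Transversality to $\gamma$ gives
\[
\Omega_3(N)\longra\Omega_3(U,\bdry U)~\iso~\Omega_1^\Spin(S^1)~=~\Z\oplus\Z/2.
\]
This kills $\Img\,\iota$, since any class in $H_1(N;\Z/2)$ is represented by a link missing $U$.
It separates $[N,t]$ from $[N,t']$ whenever $t-t'$ is nonzero on $\gamma$.
So the map in the statement is injective.
On the other hand,
\[
|\Ker\,\rho|~\leqslant~|H_2(N;\Z/2)|\cdot|H_1(N;\Z/2)|~=~|\mathcal S|\cdot|H_1(N;\Z/2)|.
\]
Hence equality holds, which proves both assertions.
\end{proof}

\begin{prop}\label{prop:bordism}
The following hold in $\Omega_3(B\G)$.
\begin{enumerate}
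\item Every $z$ with $\rho(z)=d_*[N]$ equals $[N,t,d]+\iota(x)$ for some $t\in\mathcal S$ and some $x$.
\item $\iota(J)=0$.
\item If $[N,t',d]=[N,t,d]+\iota(x)$ with $t,t'\in\mathcal S$, then $x\in J$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) The map $d$ is onto on $H_1(-;\Z/2)$ and $H_2(-;\Z/2)$.
By the last assertion of Lemma~\ref{lem:N}, it is onto on $E^\infty_{2,1}$, hence on $\Ker\,\rho$.
Now apply the first assertion.

(2) If $g$ is an involution with $\omega(g)\neq0$, then $\iota[g]$ comes from $\Omega_3(B\gens g)$.
This is $\Omega_3^{\Pin^-}$, which is zero \cite{KT}.

(3) Put $b:=[N,t']-[N,t]-\iota(x)\in\Omega_3(N)$, so that $\rho(b)=0$ and $d_*b=0$.
We first show that $b$ comes from $\Omega_3(\Sigma)$.
Let $N'$ and $\Delta'$ be the Borel constructions of $\wh N$ and $\Delta$.
By excision, $(N,\Sigma)\longra(N',\Delta')$ is an isomorphism on $\Omega_*$ and on homology.
By Lemma~\ref{lem:E}, the pair $(B\G,N')$ is 3-connected, and
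\[
\Omega_4(B\G,N')~=~H_4(B\G,N';\Z^\omega)~=~\Z^\omega\otimes_\G H_3(\wh N).
\]
An element $g\in\G$ sends the class $[C]$ to $(-1)^{\omega(g)}[gC]$.
So this group is free abelian on the orbits of compact pieces.
The composite
\[
\Omega_4(B\G,N')\xrightarrow{~\bdry~}\Omega_3(N')\xrightarrow{~\rho~}H_3(N',\Delta';\Z^\omega)~=~\bigoplus H_3(N_C,\bdry N_C;\Z^\omega)
\]
sends $[C]$ to $|F_C|\cdot[N_C]$, so it is injective.
The image of $b$ in $\Omega_3(N')$ lies in the image of $\bdry$ and is killed by $\rho$.
It is therefore zero.
So $b$ vanishes in $\Omega_3(N',\Delta')=\Omega_3(N,\Sigma)$, as claimed.

For a component $P$ of $\Sigma$, with the structure induced by $t$, the class $[P\times S^1_\Lie]$ generates $E_{2,1}(P)$.
Hence there are a union $\Sigma_0$ of components of $\Sigma$ and an element $y\in J$ with
\[
b~=~[\Sigma_0\times S^1_\Lie]+\iota(y).
\]
Let $t''$ be $t$ altered by the class dual to $\Sigma_0$.
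It is obtained by cutting along $\Sigma_0$ and regluing by the nontrivial automorphism of the spin structure.
Regluing changes the bordism class by the difference of the two mapping tori.
These are the products of $\Sigma_0$ with the two spin circles, so $[N,t'']-[N,t]=[\Sigma_0\times S^1_\Lie]$.
Thus $[N,t']=[N,t'']+\iota(x+y)$ in $\Omega_3(N)$, and Lemma~\ref{lem:N} gives $x=y$.
\end{proof}

\subsection{Surgery version}

Write $L_*(\Z\G)$ for the quadratic $L$-groups with the $\omega$-twisted involution and, unless marked otherwise, decoration $\gens{-\infty}$.
Let $\cH_*$ be the associated homology theory of $\G$-spaces \cite{DL}, so that $\cH_*(\G/F)=L_*(\Z F)$.
On free $\G$-spaces it has an Atiyah--Hirzebruch spectral sequence with 4-periodic coefficients $\Z^\omega,0,\Z/2,0$.
For a pair $(Y,Y_0)$ over $B\G$ of dimension at most three, with induced $\G$-cover $(\wt Y,\wt Y_0)$, we get a natural exact sequence
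\begin{equation}\label{eqn:deg}
0\longra H_1(Y,Y_0;\Z/2)\longra\cH_3(\wt Y,\wt Y_0)\xrightarrow{~\deg~}H_3(Y,Y_0;\Z^\omega).
\end{equation}
Assembly defines a natural homomorphism
\[
\alpha~:~H_1(\G;\Z/2)\longra L_3(\Z\G).
\]
On a loop it is the image of the nonzero element of $L_3(\Z[\Z])$.
This group has order two for either orientation character, and it is detected by the Arf invariant in codimension one \cite[\S13]{Wall}.
We use two further known facts.

\begin{itemize}
\item[(W)] For $\G=\Z/2$ and $\omega=0$, the map $\alpha$ is an isomorphism \cite[\S13]{Wall}.
Decorations are immaterial for this group.
By naturality with respect to characters, $\alpha$ is injective for every $\G$ when $\omega=0$.
\item[(A)] For a 3-manifold group $\G$, the map $\cH_*(\underline E\G)\longra L_*(\Z\G)$ is injective.
Indeed, $\G$ satisfies the Farrell--Jones conjecture with coefficients, which allows orientation characters \cite{BFL}.
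The passage from finite to virtually cyclic subgroups is split injective \cite{Bartels}, because $K_{-n}(\Z V)=0$ for $n\geqslant2$ and $V$ virtually cyclic \cite{FJ}.
See also \cite[\S9]{BR}.
\end{itemize}

For orientable $N$, the next proposition is just (W).

\begin{prop}\label{prop:surgery}
If $\G=\pi_1N$ and $\omega=w_1(N)$, then $\Ker\,\alpha\subset J$.
\end{prop}

\begin{proof}
Let $\alpha(x)=0$, and regard $x$ as an element of $\cH_3(\wt N)$.
By (A) and Lemma~\ref{lem:E}, it vanishes in $\cH_3(E)$.
So its image in $\cH_3(\wh N)$ is a sum, over the orbits of compact pieces, of images of elements
\[
x_C~\in~\Ker\big(\cH_3(\G\times_{F_C}\wh C)\longra L_3(\Z F_C)\big).
\]
The group $\cH_3(\wh N,\Delta)=\cH_3(\wt N,\wt\Sigma)$ is a direct sum over the $N_C$.
The image $\ol x_C$ of $x_C$ lies in the summand of $N_C$.
Since $\deg x=0$, each $\ol x_C$ has degree zero.
We show that each $\ol x_C$ vanishes.

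Suppose $\omega|F_C=0$.
Then $F_C$ acts freely on $\wh C$, with quotient a closed 3-manifold.
By \eqref{eqn:deg}, $x_C$ lies in $H_1(F_C;\Z/2)$.
By (W), it is zero.

Suppose $\omega|F_C\neq0$.
By \eqref{eqn:deg}, $\ol x_C$ lies in $H_1(N_C,\bdry N_C;\Z/2)$.
Since it comes from $x_C$, its boundary maps to zero under
\[
H_0(\bdry N_C;\Z/2)~=~\bigoplus_{P\subset\bdry N_C}L_2(\Z)\longra\bigoplus_{P\subset\bdry N_C}L_2(\Z[\pi_1P]).
\]
This map is injective, as one sees from the augmentations to $\F_2$ and the Arf invariant.
So $\ol x_C$ comes from $H_1(N_C;\Z/2)=H_1(F_C;\Z/2)$.
The group $F_C$ is generated by its orientation-reversing elements.
By the Lefschetz theorem each of them fixes a point of the homotopy sphere $\wh C$, so it is carried by a component of $\bdry N_C$.
Hence $H_1(\bdry N_C;\Z/2)$ maps onto $H_1(N_C;\Z/2)$, and $\ol x_C=0$.

By \eqref{eqn:deg} again, $x$ vanishes in $H_1(N,\Sigma;\Z/2)$.
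Therefore $x\in J$.
\end{proof}

Next we relate $\iota$ to $\alpha$.
A degree-one normal map $g: M'\longra M$ identifies $TM'$ stably with $g^*\zeta$, for a bundle $\zeta$ over $M$.
Uniqueness of the Spivak fibration provides a canonical stable fiber homotopy equivalence $\zeta\simeq TM$.
Spin structures depend only on the underlying spherical fibration.
So a twisted spin structure on $M$ \textbf{transports} to one on $M'$.
In dimension three, normal maps are classified up to normal bordism by their Kervaire classes in $[M,\mathrm G/\TOP]=H^2(M;\Z/2)$.

\begin{lem}\label{lem:normal}
Let $M$ be a closed 3-manifold over $B\G$ with a twisted spin structure $s$.
Let $g: M'\longra M$ be a degree-one normal map, and let $s'$ be the transported structure.
Let $x\in H_1(\G;\Z/2)$ be the image of the Poincar\'e dual of the Kervaire class of $g$.
Then $[M',s']=[M,s]+\iota(x)$ in $\Omega_3(B\G)$, and the surgery obstruction of $g$ in $L_3(\Z\G)$ is $\alpha(x)$.
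\end{lem}

\begin{proof}
Both $[M',s']$ and the surgery obstruction are invariants of normal bordism.
So it suffices to check one normal map for each Kervaire class.
Represent the dual class by a link $\gamma\subset M$.
Let $T_\gamma\longra\gamma$ be a torus bundle with Lie-framed fibers, covered by a stable bundle map to $TM|\gamma$.
(Over an orientation-reversing circle, use the mapping torus of a reflection.)
Together with the identity of $M$, this gives a degree-one normal map
\begin{equation}\label{eqn:model}
M\sqcup T_\gamma\longra M.
\end{equation}
Its Kervaire invariant over a surface is the intersection number of that surface with $\gamma$.
So it has the required Kervaire class.

The associated fiber homotopy equivalence is the identity away from a neighborhood of $\gamma$, hence over a 1-skeleton of $M$.
So the transported structure restricts to $s$ on $M$, while $T_\gamma$ represents $\iota(x)$.
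The surgery obstruction is the sum of the obstructions, relative to the boundary, over tubular neighborhoods of the components of $\gamma$.
Each has Arf invariant one over a meridian disc, so is the nonzero element of $L_3(\Z[\Z])$.
Their sum is $\alpha(x)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
Choose the sign of $[N]$ so that $\rho(z)=d_*[N]$.
Existence of $t$ and $x$ is Proposition~\ref{prop:bordism}(1).
Suppose that
\[
[N,t,d]+\iota(x)~=~[N',t',d']+\iota(x').
\]
Then $d_*[N]=d'_*[N']$, for the fundamental classes given by $t$ and $t'$.
By Hendriks' theorem \cite{Hendriks} (see also \cite[\S3]{BB}), there is a degree-one homotopy equivalence $g: N'\longra N$ with $d\circ g\simeq d'$.
Transport $t$ to a structure $t''$ on $N'$; it gives the same fundamental class as $t'$.
By Lemma~\ref{lem:normal}, $[N',t'',d']=[N,t,d]+\iota(y)$ with $\alpha(y)=0$.
By Propositions~\ref{prop:surgery} and \ref{prop:bordism}(2), $\iota(y)=0$.
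Hence $[N',t',d']=[N',t'',d']+\iota(x+x')$, and Proposition~\ref{prop:bordism}(3) gives $x+x'\in J$.
So $\kappa(z)$ is well defined.
The last assertion follows from this and Proposition~\ref{prop:bordism}(2).
\end{proof}

\section{Ambient surgery along bordisms}\label{sec:ambient}

Suppose first that $\wt X$ is spin.
From the exact sequence
\[
0\longra H^2(G;\Z/2)\longra H^2(X;\Z/2)\longra H^2(\wt X;\Z/2)
\]
we obtain a unique $u\in H^2(G;\Z/2)$ with $c^*u=w_2(X)$.
Put $\Pi:=K(\Z/2,1)\times K(\Z/2,2)$, and let $B$ be the homotopy pullback of
\[
K\xrightarrow{~(w,u)~}\Pi\xleftarrow{~(w_1,w_2)~}BO.
\]
If $\wt X$ is not spin, omit the second factor of $\Pi$.
In the topological category, replace $BO$ by $B\TOP$.
A \textbf{$B$-structure} on a stable bundle over a space mapping to $K$ is a homotopy class of homotopies between the two resulting maps to $\Pi$.

The bundle $TX$ has a $B$-structure, and the lift $X\longra B$ is 2-connected.
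Indeed, $\pi_2(B)=0$ in the first case, and in the second case $\pi_2(B)=\Z/2$ is hit by a sphere on which $w_2$ is nonzero.

Let $\Omega_4(B)$ be the bordism group of 4-manifolds with tangential $B$-structure.
Let $\Omega_3(e)$ be that of 3-manifolds $f: M\longra K_e$ with a $B$-structure on $TM\oplus f^*L_e$.
Taking the transverse preimage of $K_e$ defines
\[
\bdry_e~:~\Omega_4(B)\longra\Omega_3(e).
\]
For topological manifolds this uses topological transversality \cite[Chapter~9]{FQ}.
The group $\Omega_3(e)$ is the same in both categories, because the smooth and topological oriented and spin bordism groups of a point agree in degrees at most three.

\begin{prop}\label{prop:criterion}
Fix a $B$-structure on $X$.
Some $X(r)$ splits along the $(N_e,d_e)$ if and only if each $(N_e,d_e)$, with some $B$-structure, represents $\bdry_e[X]\in\Omega_3(e)$.
\end{prop}

\begin{proof}
The manifold $X(r)$ is $B$-bordant to $X$, and a homotopy of the map to $K$ is also a $B$-bordism.
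This proves necessity.

Conversely, homotope $c$ so that the preimage of $D(L_e)-S(L_e)$ is an open tubular neighborhood of $M_e:=c^{-1}(K_e)$, mapped by a bundle map.
Let $V_e$ be a bordism from $M_e$ to $N_e$, as provided by the hypothesis.
Attach each disc bundle $D(L_e|V_e)$ to $X\times[0,1]$ along $D(L_e|M_e)\times\{1\}$.
The result is a $B$-bordism from $X$ to a manifold
\[
X'~=~\bigsqcup_v X'_v\;\cup\;\bigsqcup_e D(L_e|N_e),
\]
in which $X'_v$ is compact, nonempty and maps to $K_v$.

The groups $G$ and $G_e$ are finitely presented, so the $G_v$ are too \cite[1.1]{Bowditch}.
Also, $\pi_2(B|K_v)=\pi_2(B)$ is finite.
So finitely many surgeries on 0-spheres and circles in the interior of $X'_v$ make $X'_v\longra B|K_v$ a 2-connected map \cite[\S3]{Kreck}.
By the Seifert--van Kampen theorem, $X'\longra B$ is now 2-connected, and $X'$ splits along the $(N_e,d_e)$.

Kreck's theorem \cite[Theorem~2]{Kreck} states that $B$-bordant closed 4-manifolds with 2-connected maps to $B$ become diffeomorphic (respectively homeomorphic) after adding copies of $S^2\times S^2$, compatibly with the maps to $B$.
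Thus $X(r)\iso X'(r')$ over $K$, up to homotopy, for some $r$ and $r'$.
The connected sums can be formed inside one $X'_v$, so $X(r)$ splits.
\end{proof}

Now let $\wt X$ be spin, and let $e$ be an edge for which \eqref{eqn:hom} has a solution $(N,d)$.
Put $\G:=G_e$, $\omega:=\omega_e$ and $\lambda:=w_1(L_e)$, and let $\ell$ be as in \S\ref{sec:three}.

\begin{lem}\label{lem:u}
The restrictions of $w$ and $u$ to $K_e$ are $w_1$ and $w_2$ of the virtual bundle $L_e-\ell$.
\end{lem}

\begin{proof}
These Stiefel--Whitney classes are $\lambda+\omega=w$ and $\omega^2+\omega\lambda$.
Put $q:=u+\omega^2+\omega\lambda\in H^2(\G;\Z/2)$ and $M:=c^{-1}(K_e)$.
Since $TX|M=TM\oplus c^*L_e$ and $w_2(M)=w_1(M)^2=c^*\omega^2$, the class $q$ vanishes on $M$.
By \eqref{eqn:hom}, for every $\varphi\in H^1(\G;\Z/2)$,
\[
\gens{\varphi q,\,d_*[N]}~=~\gens{\varphi q,\,c_*[M]}~=~0.
\]
As $d^*$ is onto in degree one, Poincar\'e duality gives $d^*q=0$.
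As $d^*$ is injective in degree two, $q=0$.
\end{proof}

The space $\Pi$ is the second Postnikov stage of $BO$, of $B\TOP$, and of the classifying space for stable spherical fibrations.
In particular, Whitney sum makes it a grouplike $H$-space.
Choose a homotopy in $\Pi$ realizing Lemma~\ref{lem:u}.
It identifies $B$-structures on a bundle $\zeta$ over $K_e$ with spin structures on $\zeta-L_e+\ell$.
Hence it identifies $\Omega_3(e)$ with the group $\Omega_3(B\G)$ of \S\ref{sec:three}, and $\rho(\bdry_e[X])=\pm\bdry_ec_*[X]$.

\begin{defn}\label{defn:kappa}
The \textbf{Arf obstruction} of $X$ at $e$ is $\kappa_e(X):=\kappa(\bdry_e[X])\in A(G_e,\omega_e)$, where $\kappa$ is the invariant of Theorem~\ref{thm:three}.
\end{defn}

\section{Proofs of the splitting theorems}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:nonspin}]
Here a $B$-structure on $TM\oplus f^*L_e$ is an identification of the orientation system of $M$ with $f^*\Z^{\omega_e}$.
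Since $\Omega^{SO}_q=0$ for $q=1,2,3$, the fundamental class identifies $\Omega_3(e)$ with $H_3(G_e;\Z^{\omega_e})$.
So the condition in Proposition~\ref{prop:criterion} is \eqref{eqn:hom}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:three}, $\kappa_e(X)$ does not depend on the solution of \eqref{eqn:hom}.
Definition~\ref{defn:kappa} involves two other choices: the $B$-structure on $X$ and the homotopy realizing Lemma~\ref{lem:u}.
Recall that $c$ is an isomorphism on $H^0$ and $H^1$.
So changing either choice alters the structure on $c^{-1}(K_e)$ by the pullback of an element of
\[
\pi_1\mathrm{Map}(K_e,\Pi)~=~H^0(K_e;\Z/2)\oplus H^1(K_e;\Z/2).
\]
Such an element acts on $\Omega_3(Y)$ by an automorphism that is natural in spaces $Y$ over $K_e$.
It acts trivially on $\Omega_3(S^1)\iso\Z/2$, hence on $\Img\,\iota$.
It takes $[N,t,d]$ to some $[N,t',d]$.
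Thus it preserves $\kappa$, and $\kappa_e(X)$ is well defined.
The definition applies to the underlying topological manifold of a smooth $X$ and gives the same value.

The splitting criterion is now Proposition~\ref{prop:criterion} together with the last assertion of Theorem~\ref{thm:three}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:real}]
Put $\omega:=w_1(N)$, and lift $a$ to $x\in H_1(\G;\Z/2)$.
Represent $z:=[N,t,d]+\iota(x)$ by a twisted spin 3-manifold $M$ over $B\G$.

By \cite{BDM}, $\G$ is a proper subgroup of a finitely presented acyclic group $H_0$.
If $\omega=0$, put $H:=H_0$.
Otherwise put $H:=H_0\times\Z/2$, and embed $\G$ using $\omega$ in the second coordinate.
Then $\ell$ extends over $BH$, and $\Omega_3(BH)$ is $\Omega_3^\Spin$ or $\Omega_3^{\Pin^-}$.
Both vanish, so $M$ bounds a twisted spin manifold $W$ over $BH$.

The double $W\cup(M\times[-1,1])\cup W$ is a twisted spin manifold over the double mapping cylinder $K=B(H*_\G H)$, and the preimage of the edge is $M$.
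Surgeries on 0-spheres and circles turn it into a connected manifold $X$ with $\pi_1X=H*_\G H$, without changing its bordism class.
Then $\wt X$ is spin, and $X$ itself is spin if $\omega=0$.
Since $\bdry_e[X]=z$, condition \eqref{eqn:hom} holds and $\kappa_e(X)=a$.
For the HNN extension, start instead with $M\times S^1\longra B\G\times S^1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Regard $h$ as a degree-one normal map.
A $B$-structure depends only on the underlying spherical fibration, so the one on $X$ transports to $X'$.
Make $h$ transverse to $M:=c^{-1}(K_e)$.
Its restriction $g: M'\longra M$ is a degree-one normal map, whose fiber homotopy equivalence is the restriction of that of $h$.
So the twisted spin structure on $M'$ is transported from $M$.
By Lemma~\ref{lem:normal},
\[
\bdry_e[X']~=~\bdry_e[X]+\iota(x),
\]
where $\alpha(x)\in L_3(\Z G_e)$ is the surgery obstruction of $g$.

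Collapsing the other edges exhibits $G$ as an amalgam or HNN extension over $G_e$.
Cappell's Mayer--Vietoris boundary $L^h_4(\Z G)\longra L_3^p(\Z G_e)$ sends the surgery obstruction of a normal map over $K$ to that of its transverse restriction over $K_e$; see \cite{Cappell} and \cite[\S7.6]{Ranicki}.
(One may also pass to the cover with group $G_e$, which a copy of $M$ separates, and use surgery bounded over the signed distance to $M$ \cite{FP}.)
This is the step that needs two-sidedness.
As $h$ is a homotopy equivalence, $\alpha(x)=0$.
By Proposition~\ref{prop:surgery}, $x\in J$.
Therefore $\kappa_e(X')=\kappa_e(X)$.
\end{proof}

For the one-sided example we need some notation and one calculation.
Write $Q=\{\pm1,\pm i,\pm j,\pm k\}$ and $C_4=\gens i$.
Let $G:=\gens\tau\rtimes Q$, where $\tau$ has infinite order, commutes with $i$, and is inverted by $j$.
Let $w$ be the character with $w(\tau)=w(i)=0$ and $w(j)=1$.
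Then $G=\gens{i,\tau j}*_{C_4}Q$ is an amalgam of two quaternion groups.
The quotient $D:=G/C_4$ is infinite dihedral, generated by the orientation-reversing involutions $j$ and $\tau j$.

The group $L_3^h(\Z C_4)$ has order two \cite{HT}.
By (W), its nonzero element $\theta$ is the image of the nonzero element of $L_3^h(\Z[\Z])$ under $1\longmapsto i$.

\begin{lem}\label{lem:five}
The product $\theta\times S^1\in L_4^h(\Z[C_4\times\gens\tau])$ maps to zero in $L^h_4(\Z G,w)$.
\end{lem}

\begin{proof}
The idea is to represent $\theta$ by a linking form at the prime 5, where $-1$ is a square.
The element $\nu:=1+i+i^2+i^3$, formed in $\Z C_4$, is central and self-conjugate in $\Z G$.
For $C_4\subset H\subset G$ there is an exact sequence
\[
0\longra\Z H\xrightarrow{~1+\nu~}\Z H\longra\F_5[H/C_4]\longra0.
\]
Multiplication by $\nu/5$ turns forms and formations on free $\F_5[H/C_4]$-modules into 5-torsion linking forms and formations over $\Z H$.
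Quadratic refinements exist uniquely, since 5 is odd.
Composing with the boundary in the localization sequence \cite[Chapter~3]{Ranicki} gives homomorphisms
\[
\tr_H~:~L^h_n(\F_5[H/C_4])\longra L^h_{n+3}(\Z H).
\]
They are natural in $H$ and commute with the product by a circle.

We claim that $\tr_{C_4}\gens1=\theta$, that is, $\tr_{C_4}\gens1\neq0$.
Otherwise, by the localization sequence, the linking form on $\F_5$ would be Witt equivalent to the boundary of a quadratic form $\psi$ over $\Z C_4$ that is nonsingular after inverting 5.
Apply the ring homomorphisms $\Z C_4\longra\Z$ given by $i\longmapsto\pm1$, to obtain integral quadratic forms $\psi_\pm$.
These homomorphisms send $1+\nu$ to 5 and to 1, and the order of a linking form modulo squares is a Witt invariant.
So, up to sign, the determinant of the bilinear form of $\psi_+$ is an odd power of 5, and that of $\psi_-$ is an even power.
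An integral quadratic form of odd determinant has Arf invariant zero exactly when the determinant is $\pm1$ modulo 8 \cite{Levine}.
So $\psi_+$ and $\psi_-$ have different Arf invariants.
But they agree modulo 2, a contradiction.

Put $R:=\F_5[D]$, with the $w$-twisted involution.
For $b\in R$ with $b\ol b=1$, let $[b]\in L_1^h(R)$ be the class of the automorphism $b\oplus1$ of the hyperbolic form $\gens1\oplus\gens{-1}$.
The assignment $b\longmapsto[b]$ is a homomorphism, and the image of $\gens1\times S^1$ in $L_1^h(R)$ is $\pm[\tau]$.
By the claim, it suffices to prove $[\tau]=0$.

In $R$ we have $\ol j=-j$, $\ol{\tau j}=-\tau j$ and $-4=1$.
So $2\tau j$ and $-2j$ both satisfy $b\ol b=1$, and
\[
\tau~=~(2\tau j)(-2j).
\]
Each factor lies in a subring $\F_5[\Z/2]\iso\F_5\times\F_5$ whose involution exchanges the two factors.
The group $L_1^h$ of this ring is zero.
Indeed, its stable unitary group is $GL(\F_5)$, whose abelianization is detected by the determinant, and automorphisms preserving the standard lagrangian realize every determinant.
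Hence $[\tau]=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
Let $Q$ act on $S^3$ by left multiplication, and on $S^1$ through $Q/C_4$ by complex conjugation.
Then
\[
X_0~:=~(S^3\times S^1)/Q\longra N:=S^3/Q
\]
is a circle bundle, with fundamental group $G$, orientation character $w$, and spin universal cover.
The two fixed points in $S^1$ give two one-sided copies of $N$, and $X_0$ is the union of their tubular neighborhoods.
Consider the splitting with one vertex group $\gens{i,\tau j}$ and one one-sided edge $e$ with group $Q$.
Then $X_0$ splits along $N$, so $\bdry_e[X_0]=[N,t,d]$ for some $t$.
Here $\omega_e=0$ and $A(Q,0)=H_1(Q;\Z/2)$.

Let $\gamma\subset N$ be a circle representing $i$.
The circle bundle is trivial over $\gamma$.
Pulling back the normal map \eqref{eqn:model} therefore gives a degree-one normal map
\[
g~:~X_0\sqcup(T_\gamma\times S^1)\longra X_0.
\]
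By the product formula, its surgery obstruction is the image of $\theta\times S^1$ in $L^h_4(\Z G,w)$.
This vanishes by Lemma~\ref{lem:five}.
By the stable surgery theorem of Cappell and Shaneson \cite[2.1]{CS1}, the connected sum of $g$ with the identity of some $n(S^2\times S^2)$ is normally bordant to a homotopy equivalence of smooth manifolds $X'\longra X:=X_0(n)$.

The manifold $X$ splits along $N$.
Pulling back the $B$-structure of $X_0$ makes the normal bordism a $B$-bordism.
Hence
\[
\bdry_e[X']~=~[N,t,d]+[T_\gamma]~=~[N,t,d]+\iota[i].
\]
So $\kappa_e(X')=[i]$, which is nonzero in $H_1(Q;\Z/2)$.
By Theorem~\ref{thm:main}, no $X'(r)$ splits along $N$, for any marking and in either category.
\end{proof}

We close by explaining how to evaluate $\kappa_e(X)$.
Represent $\bdry_e[X]$ by a connected $M$ whose group maps onto $G_e$.
By \cite{Hendriks} and \eqref{eqn:hom}, its map to $K_e$ factors up to homotopy through a degree-one map $g: M\longra N_e$.
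The twisted spin structure stably trivializes $TM\oplus g^*d_e^*\ell$, which makes $g$ a normal map.
Let $\varphi\in H^1(G_e;\Z/2)$ vanish on $J$, and let $S\subset N_e$ be a surface dual to $\varphi$.
By Lemma~\ref{lem:normal}, $\varphi(\kappa_e(X))$ is the Arf invariant of the normal map $g^{-1}(S)\longra S$.

\end{document}
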